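\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\vec 1}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}
\title{A Short Proof of the Characterization of Generic Global Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Gortler, Healy and Thurston proved that a generic, globally rigid
  framework in $\RR^d$ with at least $d+2$ vertices has a stress matrix
  with kernel of dimension $d+1$.  We give a short proof that needs no
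  algebraic geometry, stratified spaces or degree theory.  Genericity is
  used to differentiate the equilibrium equation along a derivation of
  the field~$\RR$.  The second framework is then found because a function
  that changes sign on a circle vanishes twice.  Derivations also give a
  quick proof of Connelly's converse.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the theorem of Gortler, Healy
and Thurston~\cite{GHT} that Connelly's stress condition is necessary for
a generic framework to be globally rigid.  The whole argument is in
Section~\ref{sec:proof}, and it quotes no result from rigidity theory.

The theorem is the reason that generic global rigidity depends only on the
graph and the dimension, and that it can be tested by a randomized rank
computation.  It remains a basic tool; for instance, it is used in the
recent proof of the vertex splitting conjecture~\cite{Cruickshank}.

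\subsection{Definitions and results}

Fix an integer $d\ge1$ and a finite simple graph $\Gamma=(V,E)$ with at
least $d+2$ vertices.

\begin{definition}
  A \emph{framework} is a map $p\colon V\to\RR^d$, which we identify with
  the list $(p_1,\dots,p_d)$ of its coordinate functions $p_i\in\RR^V$.
  It is \emph{generic} if the $d|V|$ numbers $p_i(x)$ are algebraically
  independent over~$\QQ$.  It is \emph{globally rigid} if each framework
  with the same edge lengths is the image of $p$ under an isometry
  of~$\RR^d$.
\end{definition}

For $a,b\in\RR^V$, let $\pair ab\in\RR^E$ have the entry
$(a(x)-a(y))(b(x)-b(y))$ at the edge~$xy$.  For a subspace
$K\subset\RR^V$, let $\pair KK$ be the span of the $\pair ab$ with
$a,b\in K$.  The vector of squared edge lengths of a framework~$q$ and
its differential are
\begin{equation}\label{eq:ell}
  \ell(q)=\sum_{i=1}^d\pair{q_i}{q_i},\qquad
  d\ell_q(u)=2\sum_{i=1}^d\pair{q_i}{u_i}.
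\end{equation}

\begin{definition}
  The \emph{matrix} of a vector $\omega\in\RR^E$ is
  $\Omega=\sum_{xy\in E}\omega(xy)(e_x-e_y)(e_x-e_y)^T$, where the $e_x$
  are the standard basis of~$\RR^V$.  It is symmetric, and
  \begin{equation}\label{eq:form}
    a^T\Omega b=\omega\cdot\pair ab\qquad(a,b\in\RR^V).
  \end{equation}
  We call $\omega$ a \emph{stress} of~$p$, and $\Omega$ a \emph{stress
  matrix} of~$p$, if $\Omega p_i=0$ for $i=1,\dots,d$.
\end{definition}

The stress matrices of $p$ form a linear space.  Their kernels contain the
all-ones vector~$\one$ and $p_1,\dots,p_d$, and these $d+1$ vectors are
independent when $p$ is generic.  So $d+1$ is the least dimension that
such a kernel can have.  Here is the main theorem.

\begin{theorem}[Gortler--Healy--Thurston]\label{thm:main}
  Let $p$ be a generic framework.  If every stress matrix of~$p$ has
  kernel of dimension greater than $d+1$, then $p$ is not globally rigid.
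\end{theorem}

The statement in \cite[Theorem 1.14]{GHT} assumes this hypothesis for all
generic frameworks of~$\Gamma$ and draws the conclusion for all of them,
so it follows at once.  For completeness we also prove the converse.

\begin{theorem}[Connelly~\cite{Connelly}]\label{thm:connelly}
  If a generic framework has a stress matrix with kernel of dimension
  $d+1$, then it is globally rigid.
\end{theorem}

\begin{corollary}\label{cor:generic}
  If one generic framework of\/ $\Gamma$ in $\RR^d$ is globally rigid,
  then all are.
\end{corollary}

\subsection{Relationship to previous work}

The proof in~\cite{GHT} searches for a second framework among those that
share a suitable stress with~$p$.  Its first half shows that their squared
edge lengths fill out a full-dimensional part of a linear space.  This
uses the conormal and dual varieties of the image of~$\ell$, biduality,
the linearity of generic contact loci, and a series of lemmas that carry
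generic points between semi-algebraic sets.  Its second half stratifies a
singular quotient by the Euclidean group, extends the mod-two degree to
such spaces, and uses genericity again to show that $\ell(p)$ is a regular
value.  Later work, such as that of Garamv\"olgyi on stress-linked
pairs~\cite{Garamvolgyi} and of Dewar, Schulze, Tanigawa and Theran on
periodic frameworks~\cite{DSTT}, builds on the same algebraic geometry.
We know of no earlier proof that avoids it.

We take three ideas from~\cite{GHT}: to work inside a stress kernel, to
aim for a linear range (Proposition~\ref{prop:range} is an infinitesimal
form of the flatness in \cite[Section 2.3]{GHT}), and to exploit the
non-negativity of squared lengths.  Both halves of the proof are replaced.
The first becomes a few lines of linear algebra, valid for any stress of
maximal rank.  The second becomes an argument on a circle, modeled on
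Hendrickson's proof that generic globally rigid frameworks are redundantly
rigid~\cite{Hendrickson}.  He varies the length of one edge, whereas we
vary the squared lengths along a line chosen by Sard's theorem.  That one
choice also rules out all singular points.

Lemma~\ref{lem:rank} is a standard observation going back to
Flanders~\cite{Flanders}.  The use of derivations as tangent vectors at a
generic point is also classical, for example in the theory of algebraic
matroids~\cite{Ingleton}.  The proof of Theorem~\ref{thm:connelly} follows
Connelly's outline, and its last step adapts an argument of Connelly,
Gortler and Theran~\cite{CGT}.

\subsection{Structure of the paper}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and
illustrated in Section~\ref{sec:examples}.  Theorem~\ref{thm:connelly} and
Corollary~\ref{cor:generic} are proved in Section~\ref{sec:converse}.

\section{Proof of main theorem}\label{sec:proof}

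Let $K$ be the kernel of a stress matrix of~$p$ of maximal rank.  The map
$\ell$ sends $K^d$ into the linear space $\pair KK$, and we first show
that this map is a submersion at~$p$.  We then pull back a line through
$\ell(p)$.  When $\dim K>d+1$ the preimage, modulo congruence, is a union
of circles.  Going around the circle through~$p$, we must pass over
$\ell(p)$ a second time.

\subsection{Preliminaries}

We use the following textbook facts about smooth manifolds without
boundary; see \cite{Milnor} and \cite[Theorem 21.10]{Lee}.  The regular
values of a smooth map are dense (Sard's theorem).  A non-empty preimage
of a regular value is a submanifold, whose codimension is the dimension of
the target and whose tangent space is the kernel of the differential.  If
a compact Lie group $G$ acts smoothly and freely on a manifold~$C$, then
$C/G$ is a manifold of dimension $\dim C-\dim G$ and $C\to C/G$ is a
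submersion.  A compact connected $1$-manifold is a circle.

A \emph{derivation} of a field is an additive map $\delta$ from the field
to itself with $\delta(st)=(\delta s)t+s(\delta t)$.  We apply derivations
to vectors and matrices entry by entry, so the product rule holds for
matrix products.  In characteristic zero, a derivation extends to every
algebraic extension of the field \cite[Chapter VIII, \S5]{Lang}.

\begin{lemma}\label{lem:der}
  If $p$ is generic and $u\in(\RR^V)^d$ is arbitrary, then some
  derivation $\delta$ of\/ $\RR$ has $\delta p=u$.
\end{lemma}

\begin{proof}
  Enlarge the set of numbers $p_i(x)$ to a transcendence basis $B$ of
  $\RR$ over~$\QQ$.  The partial derivative of $\QQ(B)$ with respect to
  $p_i(x)$ extends to a derivation $\partial_{i,x}$ of~$\RR$.  Take
  $\delta=\sum_{i,x}u_i(x)\,\partial_{i,x}$.
\end{proof}

\begin{lemma}\label{lem:rank}
  If $\Omega$ has maximal rank in a linear space $S$ of real symmetric
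  matrices, then $a^T\Psi a=0$ for all $\Psi\in S$ and $a\in\ker\Omega$.
\end{lemma}

\begin{proof}
  Write the bilinear form $\Omega+\epsilon\Psi$ on a basis of
  $(\ker\Omega)^\perp$ followed by~$a$.  The resulting matrix has size
  $\rank\Omega+1$, so it is singular for every~$\epsilon$.  Its
  determinant is $\epsilon\,(a^T\Psi a)\det A+O(\epsilon^2)$, where $A$ is
  the invertible matrix of the form $\Omega$ on $(\ker\Omega)^\perp$.
\end{proof}

\subsection{The range}

\begin{proposition}\label{prop:range}
  Let $p$ be generic, let $\Omega$ have maximal rank among the stress
  matrices of~$p$, and let $K=\ker\Omega$.  Then
  $d\ell_p(K^d)=\pair KK$.
\end{proposition}

\begin{proof}
  The left side lies in the right side because each $p_i\in K$.  Let
  $\tau\in\RR^E$, with matrix~$T$, be orthogonal to $d\ell_p(K^d)$.  We
  must show that $\tau$ is orthogonal to $\pair KK$.  By \eqref{eq:form}
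  and polarization, it suffices to show that $a^TTa=0$ for all $a\in K$.

  By \eqref{eq:ell} and \eqref{eq:form}, each $Tp_i$ lies in
  $K^\perp=\im\Omega$, say $Tp_i=-\Omega u_i$.  Choose a derivation with
  $\delta p=u$.  Applying it to $\Omega p_i=0$ gives
  \[
    (\delta\Omega)p_i=-\Omega u_i=Tp_i .
  \]
  If $\Omega$ is the matrix of~$\omega$, then $T-\delta\Omega$ is the
  matrix of $\tau-\delta\omega$, and we have just shown that it is a
  stress matrix of~$p$.  So for $a\in K$, Lemma~\ref{lem:rank} gives the
  first equality in
  \[
    a^TTa=a^T(\delta\Omega)a=-a^T\Omega(\delta a)=0 .
  \]
  The second comes from applying $\delta$ to $\Omega a=0$, and the third
  from $a^T\Omega=0$.
\end{proof}

\subsection{The circle}

The remaining step does not involve genericity.

\begin{proposition}\label{prop:circle}
  Let $\Gamma$ be connected, and let $W\subset\RR^V$ be a subspace of
  dimension $m>d$ whose members all vanish at a vertex~$x_0$.  Suppose
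  that $p\in W^d$ has linearly independent coordinate functions and that
  $d\ell_p(W^d)=\pair WW$.  Then $p$ is not globally rigid.
\end{proposition}

\begin{proof}
  Put $L=\pair WW$ and let $f\colon W^d\to L$ be the restriction
  of~$\ell$.  The orthogonal group $O(d)$ acts on $W^d$ and preserves~$f$.
  If $q_1,\dots,q_d$ are independent, then the points $q(x)$ span
  $\RR^d$, so $q$ has trivial stabilizer.

  Suppose that $p$ is globally rigid.  All frameworks in $W^d$ place $x_0$
  at the origin, so the fiber $f^{-1}(f(p))$ is exactly the orbit of~$p$,
  a copy of $O(d)$.  Since $df$ is onto at~$p$, it is onto all along this
  orbit.  Thus $f(p)$ is a regular value, and the dimension of the fiber
  gives
  \begin{equation}\label{eq:dim}
    \dim L=dm-\tbinom d2=m+(m-1)+\dots+(m-d+1).
  \end{equation}

  As $\dim L\ge2$, some non-zero vector of $L$ has entries summing to
  zero.  So the vectors of $L$ with both a positive and a negative entry
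  form a non-empty open set.  By Sard's theorem this set contains a
  regular value $v$ of the map
  \[
    g\colon W^d\times(\RR\setminus\{0\})\to L,\qquad
    g(q,s)=s\,\bigl(f(q)-f(p)\bigr).
  \]
  Define
  \[
    C=\{\,(q,t)\in W^d\times\RR \mid f(q)-tv=f(p)\,\}.
  \]

  \emph{The set $C$ is compact.}  It is closed.  The entries of
  $f(p)+tv=f(q)$ are non-negative and $v$ has entries of both signs, so
  $t$ is bounded on~$C$.  Hence the edge lengths of $q$ are bounded, and
  so is $q$, because $\Gamma$ is connected and $q(x_0)=0$.

  \emph{It is a manifold.}  At each $(q,t)\in C$ we have
  \begin{equation}\label{eq:transverse}
    \im df_q+\RR v=L .
  \end{equation}
  For $t=0$ this holds because $f(p)$ is a regular value of~$f$.  For
  $t\ne0$ we have $g(q,1/t)=v$, and the left side is the image of $dg$
  at that point.  So the equation defining $C$ is regular, and
  $\dim C=dm+1-\dim L=\binom d2+1$.

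  \emph{The group $O(d)$ acts freely on it.}  Otherwise, for some
  $(q,t)\in C$, the functions $q_1,\dots,q_d$ span a space of dimension
  $j<d$.  Extend a basis $w_1,\dots,w_j$ of this space to a basis
  $w_1,\dots,w_m$ of~$W$.  By \eqref{eq:ell}, $\im df_q$ is spanned by the
  $\pair{w_i}{w_k}$ with $i\le j$ and $i\le k\le m$.  Their number is the
  sum of the first $j$ terms on the right of~\eqref{eq:dim}, so
  \begin{equation}\label{eq:gap}
    \rank df_q\le\dim L-(m-d+1)\le\dim L-2 .
  \end{equation}
  This contradicts~\eqref{eq:transverse}.

  Therefore $C/O(d)$ is a compact $1$-manifold, and $t$ descends to a
  smooth function on it whose only zero is the class of $(p,0)$.  Since
  $v=df_p(u)$ for some~$u$, the vector $(u,1)$ is tangent to $C$ at
  $(p,0)$, so $t$ has non-zero derivative at this zero and changes sign
  there.  But the component containing the zero is a circle, and stays
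  connected when that point is removed.  So $t$ has a second zero, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $\Gamma$ is disconnected, we can translate one component far away, so
  assume it is connected.  Take $K$ as in Proposition~\ref{prop:range},
  choose a vertex $x_0$, and let $W=\{a\in K\mid a(x_0)=0\}$.  Then
  $K=W\oplus\RR\one$, so $\dim W>d$ by hypothesis.  The translate
  $p'=p-p(x_0)$ lies in $W^d$ and has independent coordinate functions.
  Since $\pair ab$ is unchanged by adding constants to $a$ or~$b$,
  Proposition~\ref{prop:range} says that $d\ell_{p'}(W^d)=\pair WW$.  By
  Proposition~\ref{prop:circle}, $p'$ is not globally rigid, and so
  neither is~$p$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Frameworks with no stress}
If the only stress of $p$ is zero, then $K=\RR^V$ and $L=\RR^E$.  If $v$
were a coordinate vector, $C$ would consist of the frameworks that keep
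all edge lengths but one, which is the set Hendrickson considered.  In
general, Proposition~\ref{prop:range} lets us treat frameworks in $K^d$ as
though they had no stress, with $L$ in place of~$\RR^E$.

\subsection{A bipartite graph}
A generic framework of $K_{5,5}$ in $\RR^3$ has one stress up to scale,
and $K$ consists of the functions that are affine on each of the two parts
separately \cite[Section 3.4]{GHT}.  Thus $m=7$.  Inside $\RR^{25}$, the
space $L$ is spanned by the products $a(x)b(y)$ of an affine function on
one part with an affine function on the other, together with all functions
of $x$ alone and of $y$ alone.  So $\dim L=16+1+1=7+6+5$, the value
in~\eqref{eq:dim}.

\subsection{Globally rigid frameworks}
If $\dim K=d+1$, then $m=d$ and the last inequality in~\eqref{eq:gap}
fails.  Here $W^d$ consists of the linear images $Ap'$, and $f(Ap')$ is a
linear function of the positive semidefinite matrix $A^TA$.  For $d\ge2$
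the quotient $C/O(d)$ is a segment across the semidefinite cone.  Its two
ends are frameworks that have collapsed into a hyperplane, and $t$
vanishes only once.

\section{The converse}\label{sec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:connelly}]
  Let $p$ be generic, and let $\omega$ be a stress whose matrix $\Omega$
  has kernel spanned by $\one,p_1,\dots,p_d$.  Suppose $\ell(q)=\ell(p)$.
  Applying a derivation gives $d\ell_q(\delta q)=d\ell_p(\delta p)$, so
  $\im d\ell_p\subset\im d\ell_q$ by Lemma~\ref{lem:der}.  A minor of
  $d\ell$ that vanishes at the generic point $p$ vanishes identically, so
  the two images are equal.  By \eqref{eq:ell} and \eqref{eq:form}, the
  stresses of a framework are the vectors orthogonal to this image.  Hence
  $\Omega q_i=0$ for all~$i$, and so $q(x)=Ap(x)+b$ for some matrix $A$
  and vector~$b$.  It remains to show that $Q=A^TA-I$ is zero.

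  The edge vectors $p(y)-p(x)$ at any vertex $x$ span~$\RR^d$.  Indeed,
  the other vertices affinely span $\RR^d$, so $e_x\notin\ker\Omega$ and
  $\omega$ is non-zero on some edge at~$x$.  The equilibrium equation at
  $x$ then makes these vectors dependent.  By genericity there are more
  than $d$ of them, and they span.

  The quadratic form $Q$ vanishes on every edge vector.  So the function
  $h(x)=p(x)^TQp(x)$ satisfies
  \[
    h(y)-h(x)=2\,Qp(x)\cdot\bigl(p(y)-p(x)\bigr)\qquad(xy\in E).
  \]
  Multiplying by $\omega(xy)$ and summing over $y$ gives $\Omega h=0$.
  Thus $h(x)=2c\cdot p(x)+c_0$ for some $c\in\RR^d$ and $c_0\in\RR$.  The
  displayed equation now says that $Qp(x)-c$ is orthogonal to all edge
  vectors at~$x$.  So $Qp(x)=c$ for every~$x$, which forces $Q=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
  Let $p$ and $\tilde p$ be generic, with $p$ globally rigid.  By
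  Theorem~\ref{thm:main}, $p$ has a stress matrix of rank $|V|-d-1$.  The
  stresses of $p$ have a basis with entries in the field $\QQ(p)$, and the
  maximal rank is attained at some rational combination of this basis.
  The field isomorphism $\QQ(p)\to\QQ(\tilde p)$ that sends $p$ to
  $\tilde p$ carries this combination to a stress of $\tilde p$ whose
  matrix has the same rank.  Now apply Theorem~\ref{thm:connelly}.
\end{proof}

\end{document}
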